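# Shortest period of excitation waves entrained by spatially extended sub-threshold forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rapidly a one-dimensional excitable medium can be driven with the help of weak distributed stimuli. For the Chernyak-Starobin-Cohen model we prove that sub-threshold stimuli of small amplitude $A$ maintain 1:1 responses in a paced cable at a period independent of the recovery rate $\epsilon$. Without them, conduction in a long cable requires a period of order at least $\epsilon^{-1/2}$, so the gain in frequency is unbounded. For wave trains we find the optimum over all traveling stimulus profiles. As $A\to0$ with $\epsilon\le A^2$, the shortest stable period satisfies $B\epsilon T^2+AT=(K+o(1))\ln(1/A)$, with explicit $B$ and $K$. Rectangular stimuli attain this limit, the entrained waves are exponentially stable on rings, and finitely many sources suffice.

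---

Periodic stimulation can impose its own rhythm on a reaction-diffusion medium. Resonance tongues have been mapped in the forced Belousov-Zhabotinsky reaction [1] and, recently, in simulations of rings of excitable elements [2]. Even a stimulus too weak to excite a resting medium can act strongly on waves already present. For example, it can slow wavebacks and terminate spiral activity [3].

Starobin and Varadarajan [4] found numerically that an array of sub-threshold sources can turn excitation blocks in a paced cable into synchronized 1:1 responses. The shortest period of these responses decreased with the amplitude and the number of the sources. Their simulations left open how far it can be reduced.

Moving stimuli have also been studied. They can drag fronts and pulses [5,6], lock waves in neural fields [7], and steer a wave along a prescribed path [8]. Unforced wave trains can be calculated in piecewise-linear media [9], and their stability in the FitzHugh-Nagumo system is the subject of recent work [10]. To our knowledge, no previous work proves the effect reported in [4] or determines the shortest stable period available at a given forcing amplitude.

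Here we address both questions for small amplitudes and slow recovery in the medium used in [4], the Chernyak-Starobin-Cohen model [11]:

$$
\begin{aligned}
u_t&=u_{xx}+f(u,v)+P(x,t)+S(x,t),\qquad v_t=\epsilon(\zeta u+v_r-v),\\
f(u,v)&=-\lambda u+H(u-v)g(u),\qquad g(u)=1-(1-\lambda)u .
\end{aligned}\tag{1}
$$

$H$ is the Heaviside function, so $f=-\lambda u$ for $u<v$ and $f=1-u$ for $u>v$. The primary and secondary stimuli are $P$ and $S$. The cable $0<x<L$ has zero flux at both ends.

A solution has $u$ continuous and locally in $W^{2,1}_p$ for all finite $p$, with any value of $H$ in $[0,1]$ allowed where $u=v$. Solutions exist by smoothing $H$ and passing to a limit. Our statements hold for every solution, so uniqueness is not needed.

We fix $0<\lambda<1$ and $\zeta,v_r>0$, and put

$$
k=\sqrt\lambda,\qquad v_*=\frac1{1+k},\qquad \rho=\frac{v_*-v_r}{\zeta}.
$$

An unforced front stands still when $v\equiv v_*$. Note that $kv_*=1-v_*$ and $g(v_*)=k$. We assume $0<\rho<1$. The values $\lambda=0.4$, $\zeta=1.2$, $v_r=0.235$, used in [4] at period 30, give $\rho\approx0.315$. Unless stated otherwise, constants $C$ depend only on $\lambda,\zeta,v_r$.

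Any forcing with $0\le S\le A<\lambda v_r$ is sub-threshold: acting alone on the resting medium, it keeps $0\le u\le A/\lambda<v_r\le v$.

We begin with excitation blocks. Let $N(x,t)$ count the pulses at $x$ up to time $t$, that is, the upcrossings of $[1/4,3/4]$ by $u(x,\cdot)$. The following estimate adapts the energy-flux method of Gallay and Slijepčević [12].

**Theorem 1 (block).** *Let $L\ge1$, $\epsilon\le1$ and $0\le S\le A\le1$. Let $|P|\le A_0$, with $P=0$ for $x>L/4$. For all bounded initial data,*

$$
\limsup_{t\to\infty}\frac{2}{Lt}\int_{L/2}^LN(x,t)\,dx\le C\left(A+\sqrt\epsilon+\frac1L\right),\tag{2}
$$

*where $C$ may also depend on $A_0$.*

*Proof.* We have $f\le-\lambda(u-1)$ for $u>1$ and $f\ge-\lambda u$ for $u<0$. The maximum principle and local parabolic estimates therefore give $|u|,|v|,|u_x|\le C$ and $|v_t|\le C\epsilon$ after a finite time.

Let $G'=g$ and $E=\frac12u_x^2+\frac\lambda2u^2-H(u-v)[G(u)-G(v)]$. Since $u_t=v_t$ almost everywhere on $\{u=v\}$, we have, in distributions for $x>L/4$,

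$$
E_t=(u_xu_t)_x-u_t^2+Su_t+H(u-v)g(v)v_t .
$$

Let $\chi$ vanish for $x\le L/4$, equal 1 for $x\ge L/2$, and be linear in between. Integration by parts and Young's inequality give

$$
\frac d{dt}\int\chi^2E\,dx\le-\frac12\int\chi^2u_t^2\,dx+C\left(L^{-1}+A^2L+\epsilon L\right).
$$

As $E$ is bounded, the long-time mean of $u_t^2$ over the far half of the cable is at most $C(L^{-2}+A^2+\epsilon)$. Each pulse contributes at least $1/2$ to $\int|u_t|\,dt$, and the Cauchy-Schwarz inequality gives (2). ∎

Thus, without secondary forcing, the far half of a cable paced at period $T$ responds on average to at most a fraction $CT(\sqrt\epsilon+1/L)$ of the stimuli.

We now add $n$ equidistant sources. Divide the cable into cells of length $\Delta=L/n$ with centers $x_i$. When it is on, source $i$ injects the current $Ab(x)$ into its cell. Here $b\ge0$ is bounded, even and $\Delta$-periodic, with mean 1. It may be constant or narrowly concentrated at the centers.

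Given a period $T$, a speed $c$ and $\sigma\in\{0,1\}$, define

$$
\Lambda=cT,\qquad \varphi(x,t)=(ct-\sigma x)\bmod\Lambda,\qquad \bar v=v_*+\frac A{2k},\qquad \ell=\frac{(\bar v-v_r)\Lambda}{\zeta(1+A)} .
$$

Source $i$ is on when $0\le\varphi(x_i,t)<\ell$. The sources act simultaneously, as in [4], for $\sigma=0$, and in sequence for $\sigma=1$.

The primary stimulus is biphasic and acts on a segment $[0,R]$. It equals $+3$ during each unit time interval that ends at $\varphi(0,t)=R+2$. It equals $-3$ during each unit interval that ends at $\varphi(0,t)=\ell+R+2$, and vanishes otherwise.

**Theorem 2 (entrainment).** *There are $\delta,C_0>0$ such that, for every small $A$, the following holds with $c=\delta A/12$ and some $R\le C_0\ln(1/A)$. Put $d=R+2+(1-\sigma)L$ and $t_0=\sigma L/c$, and suppose that*

$$
L\ge2R,\qquad n\ge C_0L,\qquad T\ge C_0d/A^2,\qquad \epsilon(T+t_0)\le A/C_0 .\tag{3}
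$$

*(a) The secondary stimuli alone never excite the resting cable.*

*(b) If initially $-\frac12\le u\le\frac32$ and $|v-\bar v|\le A/(16k)$, then throughout the cable, for all $t\ge t_0$,*

$$
u>1>v\quad\text{for }\varphi\in[d,\ell-d],\qquad u<A<v\quad\text{for }\varphi\in[\ell+d,\Lambda-d].\tag{4}
$$

*(c) Let $\sigma=1$. Suppose in addition that initially $u$ is within $A^2$ of $1+A$ where $\varphi\in[1,\ell-1]$, and within $A^2$ of 0 where $\varphi\in[\ell+1,\Lambda-1]$. Then $t_0$ may be replaced by 0 in (3) and (b).*

Every point therefore has one excited plateau and one resting plateau in each period. The remaining fraction of the period is $4d/\Lambda=O(A)$.

*Proof.* We choose $\delta$ small, then $C_0$ large, then $A$ small. Constants $C$ do not depend on these choices. Extend the solution evenly across both ends of the cable.

Let $\psi$ be the even $\Delta$-periodic solution of $\psi''=A(1-b)$ with $\psi(0)=0$. Then $|\psi|\le A\Delta^2/4\le\delta A/2$. The function $A/\lambda+\delta A/2+\psi$ is a supersolution of $u_t=u_{xx}-\lambda u+S$ and lies between 0 and $v_r$. This proves (a).

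For (b) and (c), we work up to the first time at which $|v-\bar v|$ reaches $A/(8k)$ and show that this time is infinite. Until then $0<v<1$. Comparison with functions $y(t)+\psi(x)$ from above and $y(t)$ from below gives

$$
-Ce^{-\lambda(t-t_p)}\le u\le1+A+\delta A+Ce^{-\lambda(t-t_p)},\tag{5}
$$

where $t_p$ is the start of the latest primary pulse, or 0 if there has been none. It also gives $-4<u<5$ at all times, and $-\frac12\le u\le\frac32$ at the start of each primary pulse.

*Barriers.* We use localized barriers of the kind introduced by Aronson and Weinberger [13]. Put $\theta_\pm=\bar v\pm A/(4k)$ and $A'=(1-\delta)A$. Define even functions $w,\tilde w$ by

$$
\begin{aligned}
w''+f(w,\theta_+)+A'&=0,& w(0)&=1+A'-A^2,\\
\tilde w''+f(\tilde w,\theta_-)+\delta A&=0,& \tilde w(0)&=\delta A/\lambda+A^2 .
\end{aligned}
$$

Above $\theta_+$ we have $w(y)=1+A'-A^2\cosh y$. Below it, $w'^2=\lambda(w-A'/\lambda)^2+E_0$, where

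$$
E_0=(1+A'-\theta_+)^2-\lambda(\theta_+-A'/\lambda)^2-A^4 .
$$

This constant is positive and of order $A$, because

$$
(1+A'-\theta_+)-k(\theta_+-A'/\lambda)=(1+k)(\tfrac14-\delta)A/k .
$$

Hence $w$ decreases to $-5$ within a distance $C\ln(1/A)$. The quantity $k(\theta_--\delta A/\lambda)-(1+\delta A-\theta_-)$ has the same positive value, so $\tilde w$ increases to 5 within such a distance. Restrict each function to the corresponding interval, and let $R$ be the larger half-width. Both slopes are at most 6 in modulus.

Define a Lipschitz function $f_-(u)$ by replacing $H(u-v)$ with a linear ramp that rises from 0 at $\bar v+A/(8k)$ to 1 at $\theta_+-\delta A$. Then

$$
f_-(u)\le f(u,v),\qquad f_-(w+\psi)\ge f(w,\theta_+)-\delta A/2,\qquad f_-(y-\mu)\ge f_-(y)-1\quad(\mu\ge0).
$$

Let $X(t)$ be a path with $|X'|\le c$. Let $\mu(t)$ fall linearly from 2 to 0 during one positive primary pulse and vanish afterwards. Since $6c=\delta A/2$, the function $Z=w(x-X)+\psi-\mu$ satisfies

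$$
Z_t-Z_{xx}-f_-(Z)\le Ab+3\cdot\mathbf 1_{\{\mu>0\}}.\tag{6}
$$

Take $(x,t)$ with $t\ge t_0$ and $\varphi\in[d,\ell-d]$. Start $X$ at 0 with the positive pulse of the same cycle, keep it there until time $t-x/c$, and then move it at speed $c$. All sources meeting the domain of $Z$ are on, and no negative pulse acts there. The right side of (6) is thus at most $S+P$.

We have $Z<u$ initially and at the edges of its domain, so comparison gives $u(x,t)\ge1+A-2\delta A$. In case (c), a path traced backwards may meet $t=0$ first. The extra hypothesis then supplies the initial inequality, with $\mu=0$.

For the resting phases, use the ramp from $\theta_-$ to $\bar v-A/(8k)$. It gives a function $f_+$ with $f(u,v)\le f_+(u)\le f(u,\theta_-)$. Then $\tilde Z=\tilde w(x-X)+\mu$ satisfies $\tilde Z_t-\tilde Z_{xx}-f_+(\tilde Z)\ge-3\cdot\mathbf 1_{\{\mu>0\}}$. Starting it with a negative pulse and moving it among the inactive sources gives $u\le2\delta A/\lambda$ for $\varphi\in[\ell+d,\Lambda-d]$. This proves (4) on the time interval considered.

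*Recovery variable.* By these bounds and (5), the mean of $u(x,\cdot)$ over any period after $t_0$ is

$$
(1+A)\ell/\Lambda+O(\delta A+d/\Lambda+1/T).
$$

The choice of $\ell$ and the equation for $v$ now yield

$$
|v(x,t+T)-\bar v|\le e^{-\epsilon T}|v(x,t)-\bar v|+(1-e^{-\epsilon T})\,C\left(\delta A+\frac d\Lambda+\frac1T+\epsilon T\right).
$$

By (3), the factor $C(\cdots)$ is at most $A/(16k)$. During $[0,t_0+T]$, $v$ changes by at most $C\epsilon(t_0+T)\le A/(32k)$. By induction $|v-\bar v|\le3A/(32k)$, so the value $A/(8k)$ is never reached. ∎

The initial states in (b) can be reached from rest. Hold all sources on and apply one positive pulse. The lower barrier needs only $0<v\le\bar v+A/(8k)$, so $u\ge1+A-2\delta A$ everywhere after time $1+L/c$. By (5), $v$ then rises with a spatial spread of at most $C(\delta A+\epsilon L/c)\le A/(16k)$. Its maximum reaches $\bar v$ because $\rho<1$, and periodic stimulation can start at that moment.

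For $\sigma=0$, (4) and (5) show that both plateaus are spatially homogeneous to within $O(A)$. This is the type of synchronized response seen in [4], and it depends on the secondary stimuli. Indeed, suppose they are withdrawn during a resting plateau. The stationary barriers $\tilde w(x-X)$, $X\ge2R$, stay above $u$ while $|v-\bar v|\le A/(8k)$. They block every pulse for a time of at least $A/(C\epsilon)$.

For $\sigma=1$, part (c) gives entrainment at a period $T=O(A^{-2}\ln(1/A))$ that depends on neither $\epsilon$ nor $L$. Fix $A$ and this period, and let $\epsilon\to0$ and $L\to\infty$. With secondary forcing every stimulus is conducted. With the same primary stimulus alone, Theorem 1 shows that the conducted fraction tends to zero for all initial data.

We next determine the exact dependence of the shortest period on the amplitude, in the absence of cable ends. Let $P=0$ and $S=S(\xi)$, where $\xi=x-ct$, $c>0$, and $S$ is measurable and $\Lambda$-periodic with $0\le S\le A$. The speed and wavelength are now free, and $T=\Lambda/c$.

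A *wave train* is a $\Lambda$-periodic solution of

$$
U''+cU'+f(U,V)+S=0,\qquad -cV'=\epsilon(\zeta U+v_r-V)\tag{7}
$$

such that $\max U-\min U\ge1/2$ and $U-V$ has exactly two zeros per wavelength, both simple. Let $\ell_+$ and $\ell_-$ be the lengths of the excited and resting intervals. Place a back at $\xi_0=0$ and a front at $\xi_1=\ell_+$, and put $\xi_{j+2}=\xi_j+\Lambda$. A subscript $j$ denotes the value at $\xi_j$.

Linear perturbations $e^{st}(p,q)$ obey

$$
sp=p''+cp'-ap\quad(\xi\ne\xi_j),\qquad -[p']_j=\gamma_j(p_j-q_j),\qquad (s+\epsilon)q=cq'+\epsilon\zeta p .\tag{8}
$$

Here $p$ and $q$ are continuous, $[p']_j$ is the jump of $p'$, and $\gamma_j=g(U_j)/|U'_j-V'_j|$. The coefficient $a$ equals $a_+=1$ on excited intervals and $a_-=\lambda$ on resting ones.

We call $s$ an eigenvalue if (8) has a nonzero solution that is multiplied by $e^{i\vartheta}$, $\vartheta\in\mathbb R$, under a shift by $\Lambda$. A train is *spectrally stable* if no eigenvalue has positive real part. Put

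$$
m=\min\{\rho,\,k(1-\rho)\},\qquad B=k\zeta\rho(1-\rho),\qquad K=\frac{k}{(1+k)m}.
$$

**Theorem 3 (shortest period).** *(a) As $h=A+\sqrt\epsilon\to0$, with $A=0$ allowed, every spectrally stable wave train satisfies*

$$
B\epsilon T^2+AT\ge(K-o(1))\ln(1/h).
$$

*(b) Fix $0<\eta<1$. For all small $A$ and all $0<\epsilon\le A^2$, a rectangular forcing of height $A$ supports a wave train that has no eigenvalue with $\operatorname{Re}s\ge-\epsilon/2$ and satisfies*

$$
B\epsilon T^2+(1-\eta)AT=(1+\eta+o(1))K\ln(1/A).
$$

*Consequently, the infimum $T_{\min}$ of the periods of spectrally stable trains, over all forcing profiles and speeds, satisfies*

$$
B\epsilon T_{\min}^2+AT_{\min}=(K+o(1))\ln(1/A)\tag{9}
$$

*as $A\to0$, uniformly for $0<\epsilon\le A^2$.*

Two effects determine (9). An energy balance limits the speed. The exponentially weak attraction between interfaces, familiar from bistable media [14], limits the wavelength.

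*Proof of (a).* We may assume $B\epsilon T^2+AT\le K\ln(1/h)$. Then $hT\le C\ln(1/h)$. Put $\nu=h\ln(1/h)$. The maximum principle gives $0\le U\le1+A$ and $v_r\le V\le C$. Hence $|V'|\le C\epsilon/c$, and $V=V_0+O(\nu)$ because $\epsilon T\le C\nu$.

*Profile.* Multiply the first equation in (7) by $U'$ and integrate. With the $L^2$ norm over one wavelength,

$$
c\|U'\|^2=\int_{V_1}^{V_0}g(y)\,dy-\int_0^\Lambda SU'\,d\xi .\tag{10}
$$

The right side is at most $C\epsilon T+A\sqrt\Lambda\,\|U'\|$. Therefore $c\|U'\|^2\le Ch^2T\le C\nu$.

We claim that $(1+c)\|U'\|^2\ge1/C$. Choose $\xi_*$ at which $U$ differs by at least $1/20$ from each of $0$, $1$ and $V_0$. On an interval of length $1+c$ around $\xi_*$, $U$ varies by at most $\sqrt{1+c}\,\|U'\|$. If this is less than $1/50$, then $f+S$ has one sign there and modulus at least $1/C$. Test (7) against a smooth nonnegative function of unit mass scaled to that interval. Moving the derivatives onto the test function gives $1/C\le C\sqrt{1+c}\,\|U'\|$, which proves the claim.

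It follows that $\|U'\|^2\ge1/C$, $c\le C\nu$ and $\Lambda\le C\ln^2(1/h)$. Equation (7) now bounds $U'$ and $U''$, so $cU'+S=O(\nu)$. Measure $y$ from the midpoint of each interval. By the maximum principle, on the excited and resting intervals respectively,

$$
U=1-(1-V_0)\frac{\cosh y}{\cosh(\ell_+/2)}+O(\nu),\qquad U=V_0\frac{\cosh ky}{\cosh(k\ell_-/2)}+O(\nu).\tag{11}
$$

One of these arcs has height at least $1/5$. Its length is bounded below, and its end slopes are bounded away from zero and have opposite signs. Since $|U''|\le C$, the length of the other arc is also bounded below. Thus (11) holds in $C^1$, and $V'=O(\epsilon T/\Lambda)=O(\nu)$. Matching slopes gives

$$
|U'_j|=(1-V_0)\tanh\frac{\ell_+}2+O(\nu)=kV_0\tanh\frac{k\ell_-}2+O(\nu)\ge\frac1C .\tag{12}
$$

Since $g(V_0)=(1-V_0)+\lambda V_0$, we obtain $\gamma_j=\gamma+O(\nu)$, where $\gamma=\coth(\ell_+/2)+k\coth(k\ell_-/2)$.

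*Instability of short wavelengths.* Take $\vartheta=0$ and $0<s\le s_1$, where $s_1$ is a large constant. The values $p_0,p_1$ determine $p$ and $q$, and $|q|\le\epsilon\zeta\max|p_j|/s$. The jump conditions form a real $2\times2$ system that depends continuously on $s$. In the basis $(1,1),(1,-1)$ its matrix is $\operatorname{diag}(D_e,D_o)+O(\nu+\epsilon/s)$, where

$$
D_e=\sum_\pm\beta_\pm\tanh\frac{\beta_\pm\ell_\pm}2-\gamma,\qquad D_o=\sum_\pm\beta_\pm\coth\frac{\beta_\pm\ell_\pm}2-\gamma,\qquad \beta_\pm=\sqrt{a_\pm+s}.
$$

Here $D_o(0)=0$ and $D_e(0)=-2/\sinh\ell_+-2k/\sinh k\ell_-$. Because $\ell_\pm\ge1/C$, differentiation in $s$ gives

$$
D_o(s)\ge s/C,\qquad D_e(s)\le Cs-4k\left(e^{-\ell_+}+e^{-k\ell_-}\right).
$$

At $s=C_1\nu$, with $C_1$ large, $D_o$ is positive and dominates the $O(\nu)$ error. If $e^{-\ell_+}+e^{-k\ell_-}$ exceeded a sufficiently large multiple of $\nu$, the determinant would be negative there. It is positive at $s_1$, so there would be a positive eigenvalue. Stability thus requires

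$$
\min\{\ell_+,k\ell_-\}\ge(1-o(1))\ln(1/h).
$$

*Conclusion.* Now (12) gives $V_0\to v_*$. By (11), the mean of $U$ is $\ell_+/\Lambda+o(1)$. Averaging the second equation in (7) gives $\ell_+/\Lambda\to\rho$. Hence $m\Lambda\ge(1-o(1))\ln(1/h)$.

Since $\nu\Lambda\to0$, (11) also shows that $\|U'\|^2\to k/(1+k)$ and that the total decrease of $U$ over a wavelength tends to 1. In particular, $-\int SU'\le(1+o(1))A$. Finally,

$$
V_0-V_1=\frac\epsilon c\int_0^{\ell_+}(\zeta U+v_r-V)\,d\xi=\epsilon T\,[\zeta\rho(1-\rho)+o(1)].
$$

Thus (10) gives $kc/(1+k)\le(1+o(1))(A+B\epsilon T)$. Multiplying by $T$ proves (a). ∎

*Proof of (b).* Constants may now depend on $\eta$. All errors are uniform for $\epsilon\le A^2$.

*Construction.* Put $\Lambda=(1+\eta)m^{-1}\ln(1/A)$ and $\ell_+=r\Lambda$. Restrict $r$ to a fixed interval around $\rho$, small enough that $e^{-\ell_+},e^{-k\ell_-}\le A^{1+\eta/2}$. Within one wavelength, let

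$$
S=A\quad\text{for }\ \ln(1/\eta)<\xi<\ell_++k^{-1}\ln(1/\eta),\qquad S=0\quad\text{otherwise}.
$$

Let $c_0(r)$ be the positive zero of

$$
F(r,c)=\frac{kc}{1+k}-(1-\eta)A-k\zeta r(1-r)\frac{\epsilon\Lambda}c ,
$$

and take $c_0/2\le c\le2c_0$. Then $c$ is comparable to $A+\sqrt{\epsilon\Lambda}$. Therefore

$$
A/C\le c\le CA\sqrt\Lambda,\qquad \epsilon T\le Cc,\qquad \epsilon/c\le CA/\sqrt\Lambda=o(A).\tag{13}
$$

Replace $H(U-V)$ in (7) by the periodic indicator of $(0,\ell_+)$. The resulting linear equations have a unique periodic solution, continuous in $(r,c)$. Solving on the two sides of each interface gives, with errors $O(c^2+A^{1+\eta/2})=o(A)$,

$$
\begin{aligned}
U'_0&=(k-c/2)U_0=(1+c/2)(1-U_0)+\eta A,\\
-U'_1&=(k+c/2)U_1-(1-\eta)A/k=(1-c/2)(1-U_1)+A .
\end{aligned}\tag{14}
$$

Hence $U_j=v_*+O(c)$ and $U_0-U_1=c/(1+k)-(1-\eta)A/k+o(A)$. The equation for $V$ gives $V=v_r+\zeta r+o(1)$ and $V_0-V_1=\epsilon T[\zeta r(1-r)+o(1)]$. Thus

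$$
V_1-U_1=\zeta(r-\rho)+o(1),\qquad k[(U_0-U_1)-(V_0-V_1)]=F(r,c)+o(c).
$$

The first expression has opposite signs at the two ends of the interval for $r$. The second has opposite signs at $c=c_0/2$ and $c=2c_0$, since $F_c\ge k/(1+k)$. By the Poincaré-Miranda theorem they have a common zero. There $r=\rho+o(1)$ and $F=o(c)$. Multiplying the last relation by $T$ gives the stated formula for the period.

At this zero $U_j=V_j$. Also $V=v_*+o(1)$ in $C^1$, and $U$ is $C^1$-close to the arcs (11). So $U-V$ has the prescribed signs and only simple zeros, and we have a wave train.

In each line of (14), add $k$ times the middle expression to the last one. Since $kU_j-(1-U_j)=O(c)$, we find $(1+k)|U'_j|=g(U_j)+\eta A+o(A)$. By (13), $V'=o(A)$. Hence at both interfaces

$$
\gamma_j=1+k-\kappa+o(A),\qquad \kappa=\frac{(1+k)\eta A}{k}.\tag{15}
$$

*Reduction to the interfaces.* Suppose that $s$ is an eigenvalue with $\operatorname{Re}s\ge-\epsilon/2$. The estimates below are uniform in $s$ and $\vartheta$. Put

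$$
k_\pm=\sqrt{a_\pm+s+c^2/4},\qquad D=k_++k_--(1+k)+\kappa,\qquad \omega=\frac{s+\epsilon}c=\omega_1+i\omega_2 .
$$

Then $\omega_1\ge\epsilon/(2c)$, and

$$
\operatorname{Re}D\ge\kappa/2,\qquad \min\{|s|,1\}\le C|D|.\tag{16}
$$

The first inequality follows from $\operatorname{Re}k_\pm\ge\sqrt{a_\pm-\epsilon/2}$. The second follows from $|D-\kappa|\le3|D|$, from $c^2=o(A)$, and from

$$
D-\kappa=(s+c^2/4)\left[\frac1{k_++1}+\frac1{k_-+k}\right],
$$

in which both fractions have arguments between $-\pi/4$ and $\pi/4$.

Write $p(\xi)=\sum_jp_j\phi_j(\xi-\xi_j)$. The function $\phi_j$ vanishes outside the two intervals adjacent to $\xi_j$, and on them

$$
\phi_j(y)=e^{-cy/2}\,\frac{\sinh k_\pm(\ell_\pm-|y|)}{\sinh k_\pm\ell_\pm}.
$$

In particular, $|\phi_j(y)|\le Ce^{-k|y|/2}$. The number $M=\max\{|p_0|,|p_1|\}$ is positive, since otherwise $p=q=0$.

Because $|k_\pm|\le\sqrt2\operatorname{Re}k_\pm$, we have $|k_\pm e^{-k_\pm\ell_\pm}|\le CA^{1+\eta/2}$ uniformly in $s$. Hence $-[p']_j=(k_++k_-)p_j+o(A)M$. Using (15), the problem (8) becomes

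$$
Dp_j=-\gamma_jq_j+o(A)M,\qquad q_j=\frac{\epsilon\zeta}c\int_{\xi_j}^\infty e^{-\omega(\xi-\xi_j)}p(\xi)\,d\xi .\tag{17}
$$

If $\omega_1\Lambda\ge1$, a geometric sum gives $|q_j|\le C\epsilon M/c=o(A)M$. This contradicts (16) and (17). So $\omega_1\Lambda<1$. Define

$$
\Phi_j=\int e^{-\omega y}\phi_j(y)\,dy,\qquad Q=\frac{\epsilon\zeta}c\sum_{j\ge0}p_je^{-\omega\xi_j}\Phi_j .
$$

For $j=0,1$, the difference between $e^{-\omega\xi_j}q_j$ and $Q$ involves only $\phi_0$ and $\phi_1$. It is therefore $O(\epsilon M/c)=o(A)M$. By (17), $M\le C|Q|/|D|$, so $Q\ne0$ and

$$
p_je^{-\omega\xi_j}=-Q\left[\frac{\gamma_j}D+\frac{o(A)}{|D|^2}\right],\qquad j=0,1.
$$

Successive pairs of terms in $Q$ differ by the factor $e^{i\vartheta-\omega\Lambda}$. Summing the series and dividing by $Q$, we obtain

$$
e^{i\vartheta-\omega\Lambda}=1+\frac{\epsilon\zeta}cJ,\qquad J=\sum_{j=0,1}\left[\frac{\gamma_j}D+\frac{o(A)}{|D|^2}\right]\Phi_j .\tag{18}
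$$

*Cancellation between front and back.* Direct integration gives

$$
\Phi_1=\frac1{k_-+c/2+\omega}+\frac1{k_+-c/2-\omega}+o(A),
$$

and the same formula for $\Phi_0$ with $k_+$ and $k_-$ exchanged. Up to errors $O(c+\omega_1+\min\{|s|,1\})$, these are the complex conjugate numbers $\Psi$ and $\overline\Psi$, where

$$
\Psi=\frac1{k+i\omega_2}+\frac1{1-i\omega_2},\qquad \operatorname{Re}\Psi\ge\frac1{1+\omega_2^2}\ge\frac{k}{1+k}|\Psi| .
$$

Using (13), (15) and (16), we get

$$
J=\frac{2(1+k)\operatorname{Re}\Psi}{D}+\frac{o(A)|\Psi|}{|D|^2}+O\!\left(\sqrt\Lambda+\frac{\omega_1}A\right).
$$

The real part of the first term is at least $k\kappa|\Psi|/|D|^2$, so it dominates the second term. Thus $\operatorname{Re}J\ge-C(\sqrt\Lambda+\omega_1/A)$.

Take moduli in (18), and use $\epsilon/c\le2\omega_1$ and $\epsilon/c\le A$. This gives $e^{-\omega_1\Lambda}\ge1-C\omega_1\sqrt\Lambda$. But $0<\omega_1\Lambda<1$ implies $e^{-\omega_1\Lambda}\le1-\omega_1\Lambda/2$. For large $\Lambda$ the two inequalities are incompatible. This proves (b).

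Equation (9) follows from (a) and (b) by letting $\eta\to0$, since $A\le h\le2A$. ∎

For the values of $\lambda,\zeta,v_r$ quoted above, $B\approx0.164$ and $K\approx1.23$. By part (a), every stable unforced train has period at least $(1-o(1))T_u$, where

$$
T_u=\sqrt{\frac{K\ln(1/\epsilon)}{2B\epsilon}} .
$$

If $A=\alpha\sqrt{2BK\epsilon\ln(1/\epsilon)}$ with $\alpha>0$ fixed, then (9) gives $T_{\min}/T_u\to\sqrt{1+\alpha^2}-\alpha$ as $\epsilon\to0$. A vanishing amplitude thus shortens the period by any prescribed factor. When $\epsilon\ln(1/A)\ll A^2$, the recovery rate drops out:

$$
T_{\min}\sim\frac{K\ln(1/A)}{A}.
$$

In this regime Theorem 1 shows that no forcing with $0\le S\le A$, traveling or not, can do better in a long cable by more than a factor of order $\ln(1/A)$.

It remains to show that these trains survive finite perturbations and can be driven by finitely many sources. Nonlinear stability in the presence of a discontinuous current was studied for McKean's model by Wang [15]. We give a direct argument for (1).

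Place a train from Theorem 3(b) on a ring whose length is a multiple of $\Lambda$. Divide the ring into $n$ equal cells, and supply cell $i$ with the uniform current $S(x_i-ct)$. The case $n=\infty$ denotes the forcing $S(x-ct)$ itself. In the moving frame, write $z=(p,q)=(u-U,v-V)$.

**Theorem 4 (finitely many sources).** *If $\|z(0)\|_{C^1}$ and $1/n$ are small enough, the number of fronts and backs never changes, and for all $t\ge0$,*

$$
\|z(t)\|_\infty\le C\left(e^{-\epsilon t/4}\|z(0)\|_\infty+\frac1n\right).\tag{19}
$$

*The displacement of each interface obeys the same bound. Here $C$ and the smallness conditions depend on the train and the ring.*

*Proof.* Let $\Gamma_t$ be the kernel on the ring of the semigroup generated by $\partial_\xi^2+c\partial_\xi-\lambda$. On bounded time intervals its supremum is $O(t^{-1/2})$. The norm $\|\partial_\xi\Gamma_t\|_{L^2}$, and hence its Hölder seminorm of order $1/2$, is $O(t^{-3/4})$. These quantities decay exponentially for large $t$.

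The linearized equation for $p$ has the source

$$
-(1-\lambda)H(U-V)p+\sum_j\gamma_j(p_j-q_j)\,\delta_{\xi_j},
$$

where $\delta_{\xi_j}$ is a point mass. By Duhamel's formula and the kernel bounds, the linearized system defines a strongly continuous semigroup $\mathcal T(t)$ on pairs of continuous functions. The Hölder bound shows that $\mathcal T(t)$ differs by a compact operator from $(p,q)\mapsto(0,e^{-\epsilon t}q(\cdot+ct))$. Its essential growth bound is thus at most $-\epsilon$.

We use the following standard fact [16, Corollary IV.2.11]. The growth bound of a semigroup is the larger of its essential growth bound and the spectral bound of its generator, and any spectrum to the right of the former consists of eigenvalues. Since shifts by $\Lambda$ commute with $\mathcal T$, these are eigenvalues of (8). By Theorem 3(b) the growth bound is at most $-\epsilon/2$. Fix $t_1$ with $\|\mathcal T(t_1)\|\le\frac12e^{-\epsilon t_1/4}$.

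Suppose that $\|z\|_{C^1}\le\delta_1$, with $\delta_1$ small. Then $u-v$ has one simple zero $\xi_j+y_j$ near each $\xi_j$ and no others, and

$$
y_j=-\frac{p_j-q_j}{U'_j-V'_j}+O(\delta_1\|z\|_\infty).
$$

The change in $H$ produces a bounded source of one sign between $\xi_j$ and $\xi_j+y_j$. Its mass is $\gamma_j(p_j-q_j)+O(\delta_1\|z\|_\infty)$. Replacing it by the linearized point mass changes its convolution with $\Gamma_t$ by at most $Ct^{-3/4}\sqrt{\delta_1}\,\|z\|_\infty$. Discretizing $S$ adds a bounded source on a set of measure $O(1/n)$.

The Gronwall inequality with an integrable kernel now gives

$$
\|z(t)-\mathcal T(t)z(0)\|_\infty\le C\left(\sqrt{\delta_1}\,\|z(0)\|_\infty+1/n\right),\qquad 0\le t\le t_1 .
$$

Choose $\delta_1$ so that $C\sqrt{\delta_1}\le\frac12e^{-\epsilon t_1/4}$. Iteration proves (19) for as long as $\|z\|_{C^1}\le\delta_1$.

During that time the full source in the equation for $p$ has $L^2$ norm at most $C(\|z(0)\|_\infty+1/n)^{1/2}$. The bound on $\partial_\xi\Gamma_t$ and the linear equation for $q$ yield

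$$
\|z(t)\|_{C^1}\le C\|z(0)\|_{C^1}+C(\|z(0)\|_\infty+1/n)^{1/2}.
$$

This is less than $\delta_1/2$ for small data and large $n$, so the estimates hold for all time. ∎

To summarize, distributed sub-threshold stimuli maintain 1:1 responses at periods that stay bounded as recovery becomes slow, although a long unforced cable blocks almost every pulse at such periods. For wave trains the shortest stable period is given by (9), including its constant, and finite arrays of sources approach it.

These results require small $A$ and $\epsilon$, and they do not certify the particular simulations of [4] at $\epsilon=0.1$. In the paced cable we used a biphasic primary stimulus, and we proved that an open set of initial states responds 1:1 forever, not that these states converge to one orbit. The period obtained there is of order $A^{-2}\ln(1/A)$. Whether the optimum (9) can be reached in the presence of cable ends remains open.
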